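\documentclass[aps,12pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\oo}{\tilde o}

\begin{document}

\title{How far must a two-lane section be shifted along a single-lane road to jam it?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the totally asymmetric simple exclusion process on an open network made of a head chain of $L_1$ sites, two parallel chains of $L_d$ sites, and a tail chain of $L_4$ sites. Pesheva and Brankov observed in simulations that, at maximum current, a shift of the double-chain section changes its phase. We prove this effect and find the exact limiting law of the numbers of cars in the two lanes. For all boundary rates in $(1/2,1]$ and comparable lengths, the law depends only on $\kappa=16\pi^{-1/2}L_d(L_4^{-1/2}-L_1^{-1/2})$. The mean density is given by a Langevin function of $\kappa$, so the transition takes a shift of the order of the square root of the road length. At the central position the total number of cars is uniformly distributed, the two domain walls have correlation coefficient $1/2$, and the density profile remains nonlinear in the thermodynamic limit. No correlations at the junctions are neglected.
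\end{abstract}

\maketitle

\section{Introduction}

A widened stretch of a single-lane road is a place where cars can accumulate. A simple model of it is the totally asymmetric simple exclusion process (TASEP) on a chain with a double-chain section, introduced by Brankov, Pesheva and Bunzarova \cite{BPB}. They treated each segment as an open TASEP with effective boundary rates, a method since applied to other junctions \cite{PK}. When the injection and ejection rates exceed $1/2$, this method leaves the phase of the section undetermined. Each lane carries the current $1/8$, which is possible at both densities
\begin{equation}
\rho_\pm=\tfrac12\bigl(1\pm 2^{-1/2}\bigr).
\end{equation}

Pesheva and Brankov \cite{PB} found, by simulating networks of length 150 and 300, that the position of the section selects the phase. It is in the low density (LD) phase when moved forward and in the high density (HD) phase when moved backward. At the center its profile is almost linear. They interpreted the data by mean field theory and by domain wall theory \cite{KSKS}, with effective rates extracted from the simulations. Similar observations were later made for chains with a shortcut \cite{BPB14,BPB15}, and branching-merging networks have also been studied under parallel update \cite{YYN}. We know of no earlier proof of the effect, and of no formula for the density as a function of the position.

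Here we give both. The mechanism is a competition between two bottlenecks, as in the minimum current principle used in Ref.~\cite{SB}. The head and the tail have the same bulk capacity, so the competition is decided by the finite-size correction to the current \cite{KM}, which is $3/(8n)$ for $n$ sites. The main task is to show that the junctions, for which no exact solution is known, leave this small correction intact. This must be shown even when one lane is jammed up to the branching point.

\section{Model and main results}

The network consists of a head chain $C_1$, two lanes $C_2$ and $C_3$ of $K\equiv L_d$ sites each, and a tail chain $C_4$. Its length is $L=L_1+K+L_4$. Particles hop forward to empty sites at rate 1, except that the last site of $C_1$ feeds each lane at rate $1/2$. Each lane feeds $C_4$ at rate 1. Particles enter $C_1$ at rate $\alpha$ and leave $C_4$ at rate $\beta$. These are the rules of Ref.~\cite{PB}. We denote the stationary process by $\eta$.

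Let $N_i$ be the number of particles in lane $i=2,3$, and put
\begin{equation}
S_i=\frac{N_i/K-\rho_-}{\rho_+-\rho_-},\qquad S=\frac{S_2+S_3}{2},\qquad
\kappa_L=\frac{16K}{\sqrt\pi}\Bigl(\frac1{\sqrt{L_4}}-\frac1{\sqrt{L_1}}\Bigr).
\end{equation}
We write $o_P(L)$ for a quantity whose ratio to $L$ tends to zero in probability.

\begin{theorem}
Fix $\alpha,\beta\in(1/2,1]$ and $\lambda>0$. Let $L\to\infty$ with $L_1,K,L_4\ge\lambda L$ and $\kappa_L\to\kappa\in[-\infty,\infty]$.

(i) Each lane has one sharp domain wall: uniformly in $m$, the first $m$ sites of lane $i$ hold $\rho_-m+(\rho_+-\rho_-)\max\{m-(1-S_i)K,0\}+o_P(L)$ particles.

(ii) If $\kappa=+\infty$, then $S_2,S_3\to0$ in probability (LD phase). If $\kappa=-\infty$, then $S_2,S_3\to1$ in probability (HD phase).

(iii) If $\kappa$ is finite, $(S_2,S_3)$ converges in law to the distribution on $[0,1]^2$ with density
\begin{equation}
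P_\kappa(s_2,s_3)=\frac{\kappa e^{-\kappa s}}{1-e^{-\kappa}}\;\frac{1}{4\min(s,1-s)},\qquad s=\frac{s_2+s_3}{2}.
\label{law}
\end{equation}
The first factor, equal to 1 at $\kappa=0$, is the limiting density of $S$.
\end{theorem}

Taking the mean gives the density of cars in the section:
\begin{equation}
\frac{\langle N_2+N_3\rangle}{2K}=\frac12-\frac1{2\sqrt2}\Bigl(\coth\frac{\kappa_L}{2}-\frac{2}{\kappa_L}\Bigr)+o(1).
\label{mean}
\end{equation}
Thus the section is in a pure phase if and only if $|L_1-L_4|/\sqrt L\to\infty$. By (i), the coarse-grained mean density at relative position $x$ in a lane is $\rho_-+(\rho_+-\rho_-)\,\mathrm{Prob}(S_2>1-x)$. At $\kappa=0$ the marginal of (\ref{law}) is $-\frac12\ln[s_2(1-s_2)]$, whence
\begin{equation}
\rho(x)=\rho_-+\frac1{\sqrt2}\Bigl[x-\frac{x}{2}\ln x+\frac{1-x}{2}\ln(1-x)\Bigr].
\label{profile}
\end{equation}

\section{Theoretical analysis}

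We first estimate the output of a simple chain and construct a comparison process for a junction. We then show that the head behaves as a simple chain unless both lanes are full, and that the tail does so unless both are empty. This determines the law of $S$. Finally, we find how the lanes share the cars.

\subsection{Couplings and conventions}

All processes use the same Poisson clocks on common bonds, and a slower boundary clock is a thinning of a faster one \cite{Lig}. This coupling preserves the sitewise order if the lower process has slower entry and faster exit. A common ring never increases the number of sites at which one process exceeds another. Unless an initial state is specified, the processes are jointly stationary and obey these order relations.

Bond $x$ of a chain joins sites $x$ and $x+1$. The height $h(x,t)$ grows by one at each hop across bond $x$, and $h(x-1,t)-h(x,t)$ is the occupation of site $x$. A ring at an interior bond acts by
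\begin{equation}
h(x)\leftarrow\min\{h(x-1),\,h(x+1)+1\}.
\label{rule}
\end{equation}
At an open end only one of the two terms is present. The rule is monotone in $h$, and suppressing rings can only lower the heights.

A \emph{fork} is a chain whose last site feeds two lanes, at rate $p$ each. The particles in $C_1\cup C_2\cup C_3$ move in a fork with $p=1/2$. The holes in $C_4\cup C_2\cup C_3$ move backward in a fork with $p=1$. In both cases the rest of the network only suppresses some rings of rate-1 exit clocks. Lemmas \ref{ref}--\ref{through} are stated for particles and apply equally to holes.

All times lie in $[-L^3,L^3]$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(L^{-k})$ for every $k$. We write $\oo(r)$ for a quantity which, for every $\delta>0$, is w.o.p.\ at most $\delta r+L^\delta$ in absolute value. By a union bound, such estimates hold for all sites and times at once. An error $O(L^\gamma)$ with arbitrary $\gamma>0$ is $\oo(1)$. Estimates with $o_P$ are uniform over times $|t|\le TL^{5/2}$, for any fixed $T$. We put $\tau=L^{7/4}$ and ignore integer parts.

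\subsection{The simple chain}

\begin{lemma}\label{chain}
An open chain of $n$ sites with fixed rates $\alpha',\beta'\in(1/2,1]$ has stationary current $J_n=\frac14+\frac3{8n}+O(n^{-2})$ and mean particle number $n/2+O(1)$. Each configuration has probability $O(n^{3/2}2^{-n})$. If $\alpha'=\beta'$, the conditional odds that the last site is occupied, given all the other sites, are at most 1.
\end{lemma}

\begin{proof}
The stationary weights are $f(w)=\langle W|\prod_i[w_iD+(1-w_i)E]|V\rangle$ \cite{DEHP}. Here $D=1+d$ and $E=1+d^T$, with $d|k\rangle=|k-1\rangle$ and $d|0\rangle=0$, while $\langle W|k\rangle=(1/\alpha'-1)^k$ and $\langle k|V\rangle=(1/\beta'-1)^k$. With $G=D+E=DE$ and $Z_n=\langle W|G^n|V\rangle$, the current is $Z_{n-1}/Z_n$. Moreover,
\[
\langle j|G^n|k\rangle=\frac2\pi\int_0^\pi\sin[(j+1)\theta]\sin[(k+1)\theta]\,(2+2\cos\theta)^n\,d\theta ,
\]
which is $O\bigl((j+1)(k+1)4^nn^{-3/2}\bigr)$. Laplace's method gives $Z_n=c_04^nn^{-3/2}[1+c_1/n+O(n^{-2})]$ with $c_0>0$, and hence $J_n$.

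Let $\hat k|k\rangle=k|k\rangle$. Since $D-E=[G,\hat k]$, the mean of $\sum_i(2w_i-1)$ telescopes to $\langle W|[G^n,\hat k]|V\rangle/Z_n=O(1)$. Next, $f(w)/\langle W|V\rangle$ is a polynomial in $1/\alpha'$ and $1/\beta'$ with nonnegative coefficients. It equals $2^n$ when both variables equal 2, which gives the bound on probabilities.

Finally, $\langle W|$ times any word in $D,E$ is a nonnegative combination of the $\langle W|D^k$. If $u=1/\alpha'=1/\beta'\le2$, the normalized weight of $D^kE$ is $u+\sum_{j=1}^ku^j$. This is at least $u^{k+1}$, the weight of $D^{k+1}$.
\end{proof}

For $\alpha'=\beta'=1$ we use two further published results. The long-time variance of the output per unit time is \cite{DEM}
\begin{equation}
\Delta_n=\frac32\,\frac{(4n+1)!\,[n!\,(n+2)!]^2}{[(2n+1)!]^3\,(2n+3)!}\sim\frac{3\sqrt{2\pi}}{64\sqrt n},
\label{DEM}
\end{equation}
and the total variation mixing time is $t_{\rm mix}=O(n^{3/2}\ln n)$ \cite{Sch}.

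\begin{lemma}\label{output}
Let $Q(s,t)$ be the output during $(s,t]$ of the stationary chain $X$ with rates $(1,1)$ and length $n$ of order $L$.

(a) $Q(0,t)=J_nt+\mathcal M_t+\oo(L)$, where $\mathcal M$ is a martingale with jumps in $[0,1]$. For $t=O(L^{5/2})$ its predictable quadratic variation is $t\Delta_n+o(L^2)$ in probability. For $t-s\le\tau$, $Q(s,t)=(t-s)/4+\oo(L)$.

(b) Start the chain from any state at time $s$, and suppress any of its entry and exit rings. Its output then obeys $F(s,t)\le(t-s)/4+\oo(t-s)$ and $F(s,t)\le Q(s,t)+\oo(L)$.
\end{lemma}

\begin{proof}
(a) Put $U(w)=\lim_{t\to\infty}[\langle Q(0,t)\rangle_w-J_nt]$. Then $\mathcal M_t=Q(0,t)-J_nt+U(X_t)-U(X_0)$ is a martingale. By monotonicity, $h(n)+U$ is a nondecreasing function of the heights, and it grows by one when all heights do. So the jumps lie in $[0,1]$, and $|U(w)-U(w')|\le\max_x|\sum_{y>x}(w_y-w'_y)|\le n$. Along $X$ this difference is $\oo(L)$, by Lemma \ref{chain} and Hoeffding's inequality.

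The quadratic variation grows at a rate $\Gamma(X_t)\in[0,J_n]$, with mean $\Delta_n$. The variance of $\int_0^t\Gamma$ is $O(t\Delta_nt_{\rm mix})=o(L^4)$. Also, Bernstein's inequality for martingales gives $|\mathcal M_t-\mathcal M_s|\le L^\delta(1+\sqrt{t-s})$ w.o.p., for every $\delta>0$.

(b) Compare heights with the stationary $(1,1)$ chain on the last $m$ sites. With $u=t-s$, the preceding bounds give, w.o.p.,
\[
F(s,t)\le u/4+O(u/m+m)+L^\delta(1+\sqrt u).
\]
The choice $m=L^\gamma$ proves the first claim, and $m=L^{7/8}$ proves the second for $u\le\tau$. For larger $u$, restore the suppressed rings, which can only increase $F$. The chain then merges with $X$ within time $\tau$ w.o.p. Indeed, the full and empty initial states remain distinct with probability at most $2n$ times the distance to stationarity.
\end{proof}

\subsection{A junction with one jammed lane}

Let $H$ be the incoming chain of the fork, without its last two sites if $p=1/2$ and without its last site if $p=1$. Put $b=1/7$, and put $c=2/3$ or $c=4/7$ in the two cases, respectively. Then
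\begin{equation}
\rho_-<1-c<1/2,\qquad 1-b>\rho_+ .
\label{bc}
\end{equation}
The idea of dominating a TASEP by adding sources is used on trees in Ref.~\cite{GGS}. Here the sources depend on the configuration, and the dominating law is not a Bernoulli measure.

\begin{lemma}\label{ref}
Let $a>1/2$ be close enough to $1/2$. Give the fork entry rate $a$, exit rate $c$ from lane $i$, and exit rate $b$ from the other lane. One can add transitions that only create particles, within three sites of the junction, so that the resulting process $\xi^i$ has these stationary marginals: the law of the $(a,a)$ chain on $H$, and Bernoulli laws of densities $1-c$ and $1-b$ on the respective lanes beyond their first sites.
\end{lemma}

\begin{proof}
Call a signed measure \emph{downward} if it equals $\sum_{w\le w'}q(w,w')(\delta_w-\delta_{w'})$ with $q\ge0$. Let $\mathcal L$ be the generator of the fork. It suffices to find a positive law $\nu$ with the stated marginals for which $\nu\mathcal L$ is downward, with $w$ and $w'$ differing only near the junction. Adding the jumps $w\to w'$ at rates $q(w,w')/\nu(w)$ then makes $\nu$ stationary.

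Cut the fork into $H$, a junction block, and two remaining chains. For $p=1$ the block is the last incoming site. For $p=1/2$ it consists of the last two incoming sites and the first site of each lane. Replace each of the three cut bonds, all of rate 1, by a sink of rate $s$ on its left site and a source of rate $t$ on its right site. Take $(s,t)=(a,a)$, $(b,1-b)$ and $(c,1-c)$, respectively. Let $\nu$ be the product of the stationary laws of the three outer pieces and a law $\pi$ on the block. Then $\nu\mathcal L$ is the sum of the imbalance of $\pi$ in the isolated block and one term for each cut.

At a cut, fix all other sites, and let the two adjacent sites have weights $(f_0,f_1)$ and $(g_0,g_1)$. The term of this cut has total mass zero, and its masses at $11$, $10$ and $00$ are
\[
f_1(sg_1-tg_0),\qquad (s+t-1)f_1g_0,\qquad g_0(tf_0-sf_1).
\]
It is downward if every increasing subset of $\{0,1\}^2$ has nonpositive mass, that is, if
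\[
g_1/g_0\le\min(t,1-s)/s,\qquad f_1/f_0\le t/\max(s,1-t).
\]
The outer pieces satisfy their inequalities: $H$ by Lemma \ref{chain}, and the Bernoulli laws with equality. It remains to choose $\pi$ with two properties.

(A) The conditional odds of occupation are at most $(1-a)/a$ at the entry site of the block, at most $(1-b)/b$ at the sink $b$, and at most $(1-c)/c$ at the sink $c$.

(B) In the isolated block, every nonempty state has probability outflow at least equal to its inflow. The imbalance is then downward, toward the empty state.

We check these at $a=1/2$. All inequalities involving $a$ will be strict, so they persist for slightly larger $a$. For $p=1$, take $\pi(0):\pi(1)=4:3$. Then (A) holds, and (B) reads $15/7>2$.

For $p=1/2$, take the weights in Table 1. Rows give the two incoming sites, in order. Columns give the first sites of the lanes with sinks $b$ and $c$, in this order.
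\begin{center}
\begin{tabular}{|c|cccc|cccc|}\hline
 &\multicolumn{4}{c|}{weight}&\multicolumn{4}{c|}{$42\,(\text{outflow}-\text{inflow})$}\\
 &00&10&01&11&00&10&01&11\\ \hline
00&\ 285\ &\ 408\ &\ 138\ &\ 193\ &\ $-327$\ &\ 26\ &\ 18\ &\ 10\ \\
10&281&384&125&182&13&43&35&56\\
01&266&418&87&139&12&44&6&1\\
11&225&415&48&86&30&19&9&5\\ \hline
\end{tabular}\\[2mm]
Table 1.
\end{center}
Multiplied by 42, the rates are 21 for entry, 42 for the internal hop, 21 for each branch, and 6 and 28 for the sinks. For example, the balance in row 01, column 00 is $63\cdot266-42\cdot281-6\cdot418-28\cdot87=12$. The right half of the table proves (B). The three odds in (A) are at most $415/418<1$, below $2$, and below $1/2$, respectively.
\end{proof}

Fix such an $a\le\min(\alpha,\beta)$. Let $X$ and $X^a$ be the chains on $H$ with rates $(1,1)$ and $(a,1)$, and let $Q$ and $Q^a$ be their outputs. Let $\zeta$ be the \emph{free fork}, with entry rate $a$ and exit rates 1. On common sites,
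\[
X^a\le X,\qquad X^a\le\zeta\le\xi^i,\qquad \zeta\le\eta .
\]
Let $\Lambda^i$ count the entries accepted by $X^a$ but not by $\xi^i$, and let $|\cdot|$ count the particles in $H$. Both $\Lambda^i$ and $Q-Q^a$ are nondecreasing in time, with mean rate $O(L^{-2})$ by Lemma \ref{chain}. Markov's inequality and the same lemma give
\begin{equation}
\Lambda^i=o_P(L),\qquad Q-Q^a=o_P(L),\qquad \langle|\xi^i|-|X^a|\rangle=O(1).
\label{loss}
\end{equation}

\subsection{Backward paths}

We use the variational form of the dynamics \cite{Sep}, and a path crossing argument of the kind used in Ref.~\cite{CP}. A \emph{path} runs backward in time. At each ring of its current bond it steps left at cost 0 or right at cost 1. By (\ref{rule}), a path from $(x,t)$ to $(y,s)$ through interior bonds has cost at least $h(x,t)-h(y,s)$. Following the minimum in (\ref{rule}) gives a path with equality, called a \emph{geodesic}. In time $u$, no path moves farther than $2u+\oo(1)$.

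Suppose that the geodesic of a process $\omega$ from $(x,t)$ meets the geodesic of $\omega'$ from $(x-1,t)$. If their costs up to the meeting point are $k$ and $k'$, then
\begin{equation}
\omega_x(t)\le k'-k\le\omega'_x(t).
\label{cross}
\end{equation}

Extend the interior clocks of a chain to $\mathbb Z$, and let $\chi^\sigma$ be the stationary Bernoulli process of density $\sigma$ that they drive. A tagged particle of $\chi^\sigma$ jumps as a Poisson process of rate $1-\sigma$ \cite{Lig}. Hence its heights satisfy
\begin{equation}
h^\sigma(x,t)-h^\sigma(x+z,t-u)=\sigma(1-\sigma)u+\sigma z+\oo(u+|z|).
\label{stat}
\end{equation}
For each $\sigma$, this bounds from below the cost of every path of duration $u$ and displacement $z$. Taking $\sigma=\rho\pm\delta$ with $\delta$ arbitrarily small, we obtain
\begin{equation}
\text{cost}\le\rho(1-\rho)u+\rho z+\oo(u)\quad\Longrightarrow\quad z=(2\rho-1)u+\oo(u).
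\label{dir}
\end{equation}
In particular, (\ref{dir}) applies to the geodesics of $\chi^\rho$.

Let $\ell=L^\gamma$ with $0<\gamma<1/2$. We say that the density in a region is at most $\rho$ if each interval $I$ of length up to $7\ell$ there holds at most $\rho|I|+\oo(\ell)$ particles. Lower bounds are defined likewise. When $\ell$ is not specified, every $\gamma$ is meant.

\begin{lemma}\label{paths}
(a) Let the density be at most (at least) $\rho$ within distance $3\ell$ of $x$ at time $t-\ell$. Then the geodesic from $(x,t)$ has, after time $\ell$, displacement at most (at least) $(2\rho-1)\ell+\oo(\ell)$.

(b) If $\omega$ has density at most $\rho$ there, and $\omega'$ has density at least $\rho'>\rho$, then $\omega_x(t)\le\omega'_x(t)$ w.o.p.

(c) If a chain always has density between $\rho$ and $1-\rho$, each of its bonds is crossed at least $\rho(1-\rho)u-\oo(u)$ times in time $u$.
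\end{lemma}

\begin{proof}
(a) Let the geodesic end at $y$, and let that of $\chi^\rho$ end at $y_\rho$. If $y>y_\rho$, minimality shows that the first cost exceeds the second by at most $h(y_\rho,t-\ell)-h(y,t-\ell)\le\rho(y-y_\rho)+\oo(\ell)$. So (\ref{dir}) applies to it too. The other case is symmetric.

(b) By (a), the two geodesics in (\ref{cross}) exchange their order, so they meet.

(c) The flux in time $\ell$ is the cost of the geodesic minus $h(x,t-\ell)-h(y,t-\ell)$. Bound the cost by (\ref{stat}), with $\sigma=1-\rho$ if $y>x$ and $\sigma=\rho$ otherwise, and sum over successive windows. Bonds within $3\ell$ of an end incur a further error $O(\ell)$.
\end{proof}

Given the estimates on the clocks, these arguments are deterministic. They therefore apply on any event on which the density assumptions hold.

\subsection{The free fork}

Number the bonds of a lane $0,\dots,K$, and stop a geodesic when it reaches bond 0 or $K$. Let $Y(s,t)$ be the number of entries of $\zeta$ into lane 2 during $(s,t]$, minus the number into lane 3.

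\begin{lemma}\label{free}
(a) The lanes of $\zeta$ together receive $Q(s,t)+o_P(L)$ particles during $(s,t]$.

(b) For every $\delta>0$, $|Y(s,t)|\le L^\delta(1+\sqrt{t-s})$ w.o.p. Each lane receives $u/8+\oo(u)$ particles in time $u$.

(c) The lanes of $\zeta$ have density at least $\rho_-$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{chain}, $X^a$ and $\xi^i$ have density $1/2$ on $H$, and hence so does $\zeta$. Also, $\zeta$ accepts all the entries of $X^a$ except at most $\Lambda^i$. So (a) follows from (\ref{loss}). Lemmas \ref{output}(b) and \ref{paths}(c) show in addition that the total flux in time $u$ is $u/4+\oo(u)$.

(b) Since $\zeta\le\xi^2,\xi^3$, both lanes have density at most $1-c<1/2$. Iterating Lemma \ref{paths}(a) on arbitrarily small scales gives the following fact.

($*$) A geodesic of $\zeta$ from a bond $x\le K-\ell$ stays to the left of $x+\oo(1)$.

Define the \emph{short fork} $\omega$ by cutting the lanes after $\ell$ sites, with exits at the rings of bond $\ell$. Start it from the restriction of $\zeta$. Then $\omega\le\zeta$, and w.o.p.\ both have the same entries into the lanes. Indeed, as long as the entries agree, the lane heights of $\omega$ are at least those of $\zeta$. By ($*$), the geodesic of $\zeta$ from bond 1 is available to $\omega$, which gives the opposite inequality at bond 1. So the first sites agree, and the next ring at the junction has the same effect in both.

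Now couple the short forks started from a state $w$ and from its mirror image, in which the lanes are exchanged. They differ at no more than $2\ell$ sites. Each exit made by only one of them removes a discrepancy, so their values of $Y$ differ by $O(\ell)$ at all times. Their mean values are opposite. Hence $\Phi(w)=\lim_{t\to\infty}\langle Y(0,t)\rangle_w=O(\ell)$ for all $w$. The martingale
\begin{equation}
\mathcal N_t=Y(0,t)+\Phi(\omega(t))-\Phi(\omega(0))
\label{mart}
\end{equation}
has increments over unit times bounded by $O(\ell)$ plus a Poisson variable. Burkholder's inequality proves the bound on $Y$, as $\gamma$ is arbitrary. Together with the total flux, this gives (b).

(c) Let $\ell\le x\le K-\ell$. By (\ref{dir}), for $\sigma<1/2$ the geodesic of $\chi^\sigma$ from $(x,t)$ avoids bond $K$ and reaches bond 0 after time $x/(1-2\sigma)+\oo(x)$. Use this path for $\zeta$, with $\sigma=\rho_-$. By (b), it gives $h(x,t)\le h(0,t)-\rho_-x+\oo(x)$.

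The geodesic of $\zeta$ avoids bond $K$ by ($*$). It cannot last for time $\tau$, since its cost would be at most $\tau/8+\oo(\tau)$, contrary to (\ref{stat}) with $\sigma=1/2$. So it reaches bond 0 after some time $u$, at cost at most $u/8-\rho_-x+\oo(u)$. By (\ref{dir}), $u=x/(1-2\rho_-)+\oo(x)$. For $\sigma<\rho_-$, the geodesic of $\chi^\sigma$ from $x$ therefore overtakes that of $\zeta$ from $x-1$. Hence $\chi^\sigma_x\le\zeta_x$ by (\ref{cross}).
\end{proof}

\subsection{The lanes of the network}

Call lane $i$ \emph{$\epsilon$-full} if $S_i>1-\epsilon$, and \emph{$\epsilon$-empty} if $S_i<\epsilon$. Let $n_x$ be the number of particles of $\eta$ on its first $x$ sites.

\begin{lemma}\label{lanes}
Fix $\epsilon>0$.

(a) Each lane has density between $\rho_-$ and $\rho_+$, and part (i) of the Theorem holds.

(b) Whenever a lane is not $\epsilon$-full, $n_x\le\rho_-x+\oo(x)$ for $x\le\sqrt L$. Over any time interval in which it is never $\epsilon$-full, it receives at least as many particles as in $\zeta$, up to $\oo(1)$.

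(c) In time $u\le\tau$, each lane receives and emits $u/8+o_P(L)$ particles.
\end{lemma}

\begin{proof}
(a) The density bounds follow from $\zeta\le\eta$ and Lemma \ref{free}(c), applied to particles and to holes. By Lemma \ref{paths}(c), each lane carries at least $u/8-\oo(u)$ particles in time $u$. Lemma \ref{output}(b) bounds the sum over the lanes at either end. So all entry and exit counts are $u/8+\oo(u)$.

As above, the geodesic from $(x,t)$ reaches $y=0$ or $y=K$ after a time $u<\tau$. Its cost is $n_y-n_x+u/8+\oo(u)$, with $n$ evaluated at time $t$. By (\ref{stat}),
\begin{equation}
[\sigma(1-\sigma)-\tfrac18]u+\sigma(y-x)\le n_y-n_x+\oo(u+|y-x|).
\label{key}
\end{equation}
The bracket is positive for $\rho_-<\sigma<\rho_+$. If $y=0$, we obtain $n_x\le\rho_-x+\oo(x)$ and $u\le O(x)+\oo(1)$. If $y=K$, we obtain $n_K-n_x\ge\rho_+(K-x)-\oo(L)$. With the density bounds, this gives $n_x=\max\{\rho_-x,\,n_K-\rho_+(K-x)\}+\oo(L)$, which is (i).

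(b) If the lane is not $\epsilon$-full and $x\le\sqrt L$, the case $y=K$ is impossible. This proves the first claim. Let $g=h^\eta-h^\zeta$. It is nonincreasing in $x$ because $\zeta\le\eta$. Using the geodesic of $\eta$ from $(\ell,t)$ as a path for $\zeta$, we get
\[
g(0,t)\ge g(\ell,t)\ge g(0,t-u),
\]
with $u$ of order $\ell$. Iterating back to the start of the interval proves the second claim, with a single error $O(\ell)$.

(c) Take $\epsilon$ small, and stop the time window if either $S_i$ changes by $1/4$. No lane can then be both $\epsilon$-full and $\epsilon$-empty within the window. By (b) and Lemmas \ref{output}(a) and \ref{free}, a lane that is never $\epsilon$-full receives at least $u/8-o_P(L)$ particles. Likewise, a lane that is never $\epsilon$-empty emits at least this many.

Suppose a lane is $\epsilon$-full at some time, and split the window at the last such time. In the first part, its entries equal its exits plus the change of its content. That change is at least $-\epsilon K-o_P(L)$ by (a). So in every case the entries, and by symmetry the exits, number at least $u/8-\epsilon K-o_P(L)$. Their sums over the lanes are at most $u/4+\oo(L)$ by Lemma \ref{output}. All four counts are therefore within $\epsilon K+o_P(L)$ of $u/8$. In particular, the window is not stopped, with probability tending to one. Finally, let $\epsilon\to0$.
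\end{proof}

\begin{lemma}\label{through}
Let $F(s,t)$ be the output of $\eta$ from $H$. Then $F(s,t)\le Q(s,t)+o_P(L)$. For each $\epsilon>0$, also $F(s,t)\ge Q(s,t)-o_P(L)$ uniformly over the intervals on which $S\le1-\epsilon$.
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{output}(b). For the lower bound, divide time into fixed blocks of length $\tau$. The incomplete blocks at the two ends of the interval contribute $o_P(L)$, by Lemmas \ref{output}(a) and \ref{lanes}(c).

Consider a complete block $[s,t]$ and put $\ell=L^{1/8}$. Some lane $i$ is not $\epsilon$-full at time $s$. By Lemma \ref{lanes}(c), it is not $(\epsilon/2)$-full anywhere in the block. Near the junction it has density at most $\rho_-$, and the other lane has density at most $\rho_+$. By (\ref{bc}) and Lemma \ref{paths}(b), $\eta\le\xi^i$ at site $5\ell$ of both lanes throughout the block. This holds for all such blocks at once, with probability tending to one.

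Let $R$ count the sites upstream of these two at which $\eta>\xi^i$. Neither hops nor the added transitions of $\xi^i$ increase $R$. An entry into $H$ accepted only by $\xi^i$ lowers $R$ by one. An entry accepted only by $\eta$ raises it by at most one. The entry counts $A$ into $H$ therefore satisfy
\[
A^\eta-A^{\xi^i}\ge R(t)-R(s).
\]
Since $X^a\le\eta$ and $X^a\le\xi^i$, we also have $|\eta|-|\xi^i|\le R\le|\eta|-|X^a|+O(\ell)$. Particle conservation in $H$, for $\eta$ and for $X^a$, now gives
\[
F(s,t)\ge Q^a(s,t)-\Lambda^i(s,t)-\bigl(|\xi^i(t)|-|X^a(t)|\bigr)-O(\ell).
\]
The error terms are nonnegative. Sum them over both values of $i$ and all $O(L^{3/4})$ blocks. By (\ref{loss}) and Markov's inequality, the total is $o_P(L)$.
\end{proof}

\subsection{The total number of cars}

We need an elementary fact about reflection in an interval $I=[l,r]$. Let $f$ and $B$ have jumps at most $\delta<\epsilon$, and let $f$ stay within $\delta$ of $I$. Suppose that their increments obey
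\begin{equation}
\Delta f\ge\Delta B-\delta\ \text{ while } f\le r-\epsilon,\qquad
\Delta f\le\Delta B+\delta\ \text{ while } f\ge l+\epsilon .
\label{refl}
\end{equation}
Let $Z$ be the Skorokhod reflection of $B$ in $I$ \cite{Har}, started from the point nearest to $f(0)$. Then $|f-Z|\le\epsilon+3\delta$. Indeed, as long as $f-Z>\epsilon$ we have $f>l+\epsilon$ and $Z<r$, so $f-Z$ gains at most $\delta$. The other sign is symmetric.

Use superscripts ${\rm h}$ and ${\rm t}$ for the head and the tail, and put
\[
B(t)=\frac{Q^{\rm h}(0,t)-Q^{\rm t}(0,t)}{\sqrt2K}.
\]
The increments of $\sqrt2KS$ equal $F^{\rm h}-F^{\rm t}+O(1)$. So Lemma \ref{through}, applied to particles and to holes, gives (\ref{refl}) for $f=S$ and $I=[0,1]$. Thus $S$ stays within $o_P(1)$ of the reflection of $B$.

By Lemmas \ref{chain} and \ref{output} and Eq.~(\ref{DEM}), the drift and variance rate of $B$ are
\[
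v_L=\frac{3}{8\sqrt2K}\Bigl(\frac1{L_1}-\frac1{L_4}\Bigr)+O(L^{-3}),\qquad
D_L\sim\frac{3\sqrt{2\pi}}{128K^2}\Bigl(\frac1{\sqrt{L_1}}+\frac1{\sqrt{L_4}}\Bigr).
\]
Hence $-2v_L/D_L\to\kappa$. Measure time in units of $L^{5/2}/(1+|\kappa_L|)$. By the martingale central limit theorem \cite{EK}, $B$ converges along subsequences to a Brownian motion with drift $v$ and variance rate $D$, where $-2v/D=\kappa$. For infinite $\kappa$ we have $D=0$ and $v\neq0$.

Reflection is continuous in the driving path and monotone in the starting point. As time grows, the reflected limit started from either endpoint converges to the law with density proportional to $e^{-\kappa s}$ \cite{Har}. For $\kappa=+\infty$ it converges to 0, and for $\kappa=-\infty$ to 1. Since $S$ is stationary, it has this limiting law. Together with Lemma \ref{lanes}(a), this proves (ii), and it gives the first factor in (\ref{law}).

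\subsection{Sharing of the cars between the lanes}

Now let $\kappa$ be finite and put $t_1=L^{9/4}$. By the preceding subsection, $S$ changes by only $o_P(1)$ during $[0,t_1]$. We show that the difference of the lanes equilibrates in this time. Put $\hat Y(t)=Y^{\rm h}(0,t)-Y^{\rm t}(0,t)$, computed in the short forks with $\ell=L^{1/8}$.

\begin{lemma}\label{spread}
$L^{-1}\sup_{t\le t_1}|\hat Y(t)|\to\infty$ in probability.
\end{lemma}

\begin{proof}
Up to $O(\ell)$, $\hat Y$ is the difference of two martingales (\ref{mart}) driven by disjoint clocks. We bound from below the quadratic variation of the one with $p=1/2$. Fix $\epsilon>0$.

\emph{Step 1.} We claim that there is a $k$, independent of $L$, such that for each $t$ the following holds outside an event of probability $\epsilon$. If an extra particle is added to any $w\le\omega(t)$ at a site $x\ge k$ of lane $i$, the resulting discrepancy never reaches site 1.

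Suppose it first does so at time $t+u$. Until then, the heights with and without the extra particle differ by one to its left and agree to its right. Their difference cannot increase backward along a geodesic of the larger process. This geodesic from $(1,t+u)$, which steps left at the rings of bond $\ell$, therefore ends at some $(y,t)$ with $y\ge k$. Compare its cost with the heights of $\chi^{1/2}$, and use $w\le\xi^i(t)$. This gives
\begin{equation}
\sum_{j=2}^y\bigl[\chi^{1/2}_j(t)-\xi^i_j(t)\bigr]\le\phi(u)-\phi^{1/2}(u),
\label{return}
\end{equation}
where $\phi$ and $\phi^{1/2}$ are the fluxes through bond 1 of the process started from $w$ and of $\chi^{1/2}$. Lane $i$ of $\xi^i$ is Bernoulli of density $1/3$. So the minimum of the left side over $y\ge k$ tends to infinity in probability as $k$ grows.

To bound the right side, fix a large $n$. In a time window of length $n$, take the geodesic of $\chi^{1/3}$ from bond $n$, ending at $y'$. If it stays inside the short lane and $y'<n$, the flux through bond $n$ is at most its cost plus the number of particles of $\xi^i$ in $(y',n]$. In every case the flux is at most the number of rings. Successive windows thus give a stationary sequence of bounds $B_j$, valid for all $w$. By (\ref{stat}) and (\ref{dir}) with $n$ in place of $L$, the mean of $(B_j/n-2/9)_+$ tends to zero as $n$ grows, uniformly in $L$.

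For $n$ large, the maximal ergodic inequality now gives $\phi(u)\le0.24u+2n$ for all $u$, with probability at least $1-\epsilon/4$. Since $\phi^{1/2}(u)/u\to1/4$ almost surely, a large $k$ excludes (\ref{return}) with the required probability. This proves the claim.

\emph{Step 2.} Call a clock local if its bond touches the branching site or the first $2k$ sites of a lane. Choose $\theta>0$ so that no local clock rings in time $\theta$ with probability at least $1/2$. Let $v(t)$ be the conditional variance of $\mathcal N_{t+\theta}-\mathcal N_t$, given $\omega(t)$.

Suppose that the branching site is occupied, and that each lane $i$ has a vacancy $x_i\in[k,2k]$. A prescribed sequence of local rings has the net effect of moving the particle from the branching site to $x_i$. With probability bounded below in terms of $k$, these are the only local rings during $[t,t+\theta]$. This defines two events, one for each lane.

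Given the other clocks, the two final states are $w+\delta_{x_2}$ and $w+\delta_{x_3}$, with the same $w$. Let $r_i$ be the probability that the extra particle at $x_i$ ever reaches site 1. It affects the future of $Y$ only in that case, and then by at most 2. So the two values of $\mathcal N_{t+\theta}$ differ by at least $2-2r_2-2r_3$.

If no local clock rings, then $w\le\omega(t+\theta)$, and Step 1 applies. By Markov's inequality, the vacancies exist and $\langle r_2+r_3\,|\,\omega(t)\rangle\le1/2$, except with probability $O(\epsilon)$. Outside this exception, $v(t)\ge c_k>0$ whenever the branching site is occupied.

\emph{Step 3.} The branching site emits $t_1/4+\oo(t_1)$ particles during $[0,t_1]$, at rate at most 1. So it is occupied for at least time $t_1/5$, with probability tending to one. Hence $\int_0^{t_1}v\,dt\ge c_kt_1/10$ with probability $1-O(\epsilon)-o(1)$.

Let $t'$ be the first time at which $|\hat Y|$ exceeds $ML$, for fixed $M$. By optional stopping, the mean of $\int_0^{\min(t',t_1)}v\,dt$ is $O(M^2L^2)=o(t_1)$. Therefore $\mathrm{Prob}(t'>t_1)\le O(\epsilon)+o(1)$.
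\end{proof}

We can now finish the proof of (iii). Let $G_i(t)$ be the number of particles entering lane $i$ in the free particle fork during $(0,t]$, minus the number of holes entering it in the free hole fork. On $[0,t_1]$ we have $G_2+G_3=o_P(L)$, so $G_2=\hat Y/2+o_P(L)$.

Suppose that lane 2 is not $\epsilon$-full and lane 3 is not $\epsilon$-empty. By Lemma \ref{lanes}(b), the entries into lane 2 and the exits from lane 3 are at least their free values, up to $o_P(L)$. By Lemmas \ref{free}(a) and \ref{through}, the total exits are at most their free value, to the same accuracy. Hence $\Delta N_2\ge\Delta G_2-o_P(L)$. Exchanging the lanes gives the reverse bound. So (\ref{refl}) shows that $S_2$ stays within $o_P(1)$ of the reflection of $\hat Y/(\sqrt2K)$ in
\[
[l,r]=\bigl[\max(0,2S(0)-1),\ \min(1,2S(0))\bigr].
\]

Divide $[0,t_1]$ into $L^{1/2}$ blocks of length $\tau$, and give them independent fair signs. In the negative blocks, exchange the clocks of the two lanes in both short forks. This preserves the law of the clocks, given the past up to time 0. Undo the exchange by relabeling the lanes in each negative block. The new forks then run on the old clocks, and acquire only $O(\ell)$ discrepancies with the old forks per block. Consequently, the new $\hat Y$ equals the sum of the old block increments with random signs, up to $O(\ell L^{1/2})=o(L)$. The oscillation within each block is $o_P(L)$ by Lemma \ref{free}(b).

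Fix $z\in(l,r)$, and read the increments of the driving path backward from $t_1$. The reflected path ends above $z$ if their sum passes $z-l$ before $z-r$, and below $z$ in the opposite case \cite{Sie}. By Lemma \ref{spread}, one of these levels is passed with probability tending to one. Given the past and the old clocks, the sum is a martingale with vanishing steps. The gambler's ruin formula therefore gives the probability $(r-z)/(r-l)+o(1)$ of ending above $z$. Thus, given $S$, the limit of $S_2$ is uniform on an interval of length $2\min(S,1-S)$. Changing variables from $(S,S_2)$ to $(S_2,S_3)$ gives (\ref{law}). \hfill$\square$

\section{Discussion}

The position-induced phase change of Ref.~\cite{PB} is a sharp transition in the thermodynamic limit. As a function of $L_1/L$, the density in the section jumps from $\rho_+$ to $\rho_-$ at the central position, and Eq.~(\ref{mean}) resolves the jump. For three equal segments and a small forward shift $\Delta L$, one has $\kappa_L\simeq16\Delta L/\sqrt{\pi L_d}$. With $L_d=100$ and $\Delta L=2$, the leading term of (\ref{mean}) is already about $0.40$. This is consistent with the sensitivity to a two-site shift reported there.

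Two independent domain walls would give a linear profile at the center and a triangular law for the total number of cars. Neither occurs. The total changes on the time scale $L^{5/2}$, because a maximal current has very little noise, while the lanes exchange cars much faster. At $\kappa=0$, Eq.~(\ref{law}) gives $\mathrm{Var}\,S_i=1/9$ and $\mathrm{Cov}(S_2,S_3)=1/18$. This accounts for the presence of the cross-correlations found in Ref.~\cite{BPB}. The profile (\ref{profile}) departs from a straight line by up to about $0.05$. A departure from linearity was noticed numerically for a long shortcut in Ref.~\cite{BPB15}.

The Theorem gives no rate of convergence. It also does not cover the boundary values $\alpha=1/2$ or $\beta=1/2$, lanes of unequal length, or more than two lanes. The last case would require a new junction measure in place of Table 1.

\end{document}
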